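\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{A short proof of the three dimensional symmetric Mahler conjecture
and its equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Iriyeh and Shibata:
the minimum of $|K|\,|K^\circ|$ over centrally symmetric convex bodies in
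$\R^3$ is $32/3$, and the minimizers are the parallelepipeds and their polars.
We use the conformal lens from OpenAI's recent work on Mahler's conjecture and
replace the two hard steps of that work by elementary ones.
The inequality follows by differentiating a function of one real variable,
whose derivative is minus a sum of squares.
The equality case follows by looking at a point of $K$ farthest from the origin.
\end{abstract}

\section{Introduction}

\subsection{The volume product of a symmetric convex body}

Let $\K_0^n$ be the class of compact convex sets $K\subset\R^n$ that have
interior points and satisfy $K=-K$.
We write $|A|$ for the Lebesgue measure of a set $A$, and
\[
A^\circ=\{p\in\R^n;\ p\cdot x\le 1\text{ for all }x\in A\}
\]
for its \emph{polar}.
The \emph{volume product} of $K\in\K_0^n$ is $\mathcal P(K):=|K|\,|K^\circ|$.
When an invertible linear map is applied to $K$, its inverse transpose is
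applied to $K^\circ$, so $\mathcal P(K)$ does not change.
In 1939 Mahler predicted that the cube is a minimizer.

\begin{conjecture}[Mahler \cite{Ma2}]
$\mathcal P(K)\ge 4^n/n!$ for every $K\in\K_0^n$.
\end{conjecture}

He settled the planar case in \cite{Ma1}.
Our purpose is to give a simple proof of the three dimensional case.

\begin{theorem}[Iriyeh--Shibata \cite{IS}]\label{thm:main}
Every $K\in\K_0^3$ satisfies
\[
|K|\,|K^\circ|\ge\frac{32}{3}.
\]
Equality holds exactly when one of $K$ and $K^\circ$ is a parallelepiped.
\end{theorem}

\subsection{Earlier proofs}

Three approaches are known.
Iriyeh and Shibata \cite{IS} find an equipartition of $K$ by a degree argument,
reduce to the planar theorem, and determine the minimizers by a case analysis.
Fradelizi, Hubard, Meyer, Rold\'an-Pensado and Zvavitch \cite{FHMRZ} shortened
this proof considerably, again using a topological equipartition theorem.

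Chen, Li, Xi and Xu \cite{CLXX1,CLXX2} deform polytopes along shadow systems.
They combine the convexity and rigidity theorem of Meyer and Reisner \cite{MR}
with Euler's formula.
Minimizers that are not assumed to be polytopes need a further argument, which
is sketched in \cite[Section 7.3]{CLXX1}.

A recent preprint of OpenAI \cite{O} treats all dimensions, and it is the work
closest to ours.
It bounds $\mathcal P(K)$ from below by a sum of probabilities $\sum_I P_I$,
defined by means of a conformal map of Gross \cite{G}.
It then has two hard steps.
The first is the estimate $\sum_I P_I\ge1$.
This comes from a Monge--Amp\`ere mass inequality at an isolated zero of a
holomorphic map of several variables, applied to $k$-th powers with $k\to\infty$.
The second is the equality case.
There one passes to a body of one more dimension, proves the existence of metric
medians, and invokes the Hansen--Lima classification \cite{HL} of normed spaces
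with the 3.2 intersection property.

\subsection{Plan of the paper and the method}

We keep the framework of \cite{O} and give new arguments for both of these steps.

Section \ref{sec:lens} recalls the conformal map of \cite{G,O}, whose image is
called the lens.
In Section \ref{sec:mono} we prove $\sum_I P_I\ge1$.
We shrink the lenses that define the $P_I$ to a point, three of them slightly
faster than the others.
By Cramer's rule, the derivative of a weighted sum of the probabilities is minus
a sum of squares (Lemma \ref{lem:mono}), and after a long time one of the
probabilities equals $1$.
This formula is the first new ingredient.
It is close in spirit to the Lelong--Jensen formula (see \cite{D}), but its
proof uses only the chain rule and a change of variables.

In Section \ref{sec:ineq} we turn the probabilities into volumes and obtain the
inequality. This step follows \cite{O}.

Section \ref{sec:eq} treats the equality case.
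It starts with a compactness argument adapted from \cite{O}.
The second new ingredient is Lemma \ref{lem:far}: since the tips of the lens are
sharper than any ellipse, a farthest point $x$ of a minimizer $K$ satisfies
$p\cdot x=\pm1$ for all extreme points $p$ of $K^\circ$.
Hence these extreme points are among the eight vertices of a parallelepiped, and
the theorem follows.

No result of the papers above is assumed, not even the planar case.
Besides calculus and basic convexity, we use the argument principle in one
complex variable and the fact that a nonzero real analytic function on a
connected open set vanishes only on a null set.

\section{The lens}\label{sec:lens}

For $-1\le s\le1$ put
\[
\lambda(s):=\frac4{\pi^2}\int_0^{\pi(1-s)/2}\log\cot\frac\theta2\,d\theta .
\]
The integrand is positive on $(0,\pi/2)$ and changes sign under
$\theta\mapsto\pi-\theta$.
Hence $\lambda$ is continuous and even, vanishes at $\pm1$, and is positive and
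real analytic on $(-1,1)$.
The singularity of the integrand at $0$ is logarithmic, so
\begin{equation}\label{eq:tip}
\lambda(\cos\alpha)=O\bigl(\alpha^2\log(1/\alpha)\bigr)=o(\alpha)
\qquad(\alpha\downarrow0).
\end{equation}
The \emph{lens} is the compact set
$D:=\{s+ir\in\C;\ |s|\le1,\ |r|\le\lambda(s)\}$.

\begin{lemma}[\cite{G}, \cite{O}]\label{lem:lens}
The function
\[
F(w):=\frac8{\pi^2}\sum_{k=0}^\infty\frac{w^{2k+1}}{(2k+1)^2}
\]
is a homeomorphism of the closed unit disc onto $D$, biholomorphic between the
interiors, and
\begin{equation}\label{eq:bdry}
F(e^{\pm i\theta})=s\pm i\lambda(s),\qquad s=1-\frac{2\theta}\pi
\qquad(0\le\theta\le\pi).
\end{equation}
\end{lemma}

\begin{proof}
The series converges uniformly on the closed disc, and $F(1)=1$.
Since $wF'(w)=\frac4{\pi^2}\log\frac{1+w}{1-w}$, the function $F$ continues
analytically across the unit circle away from $\pm1$.
For $0<\theta<\pi$ we have $(1+e^{i\theta})/(1-e^{i\theta})=i\cot(\theta/2)$, so
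\[
\frac d{d\theta}F(e^{i\theta})=-\frac2\pi+\frac{4i}{\pi^2}\log\cot\frac\theta2 .
\]
Integration and complex conjugation give \eqref{eq:bdry}.
Thus $F$ maps the unit circle bijectively onto the Jordan curve $\partial D$.
By the argument principle, in the open disc $F$ takes each value of
$\interior D$ exactly once and takes no value outside $D$.
Being an open map, it takes no value of $\partial D$ there either.
\end{proof}

\section{A monotonicity formula}\label{sec:mono}

Let $b_1,\dots,b_m\in\R^3$, $m\ge3$, be vectors any three of which are linearly
independent.
For $z=x+iy\in\C^3$ write $b\cdot z=b\cdot x+i\,b\cdot y$, and define the compact set
\[
\Omega:=\{z\in\C^3;\ b_j\cdot z\in D\text{ for }j=1,\dots,m\}.
\]
The letters $I$ and $J$ always denote subsets of $\{1,\dots,m\}$ with three and
four elements, respectively.
Let $\theta_1,\dots,\theta_m$ be independent and uniform on $[-\pi,\pi]$.
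Define a random point $V_I\in\C^3$ and a number $P_I$ by
\[
b_j\cdot V_I=F(e^{i\theta_j})\quad(j\in I),\qquad P_I:=\Pr[V_I\in\Omega].
\]
This section gives a new proof of the following estimate of \cite{O}.

\begin{proposition}\label{prop:sum}
$\sum_I P_I\ge1$.
\end{proposition}

\subsection{Setting}

On $\interior D$ put $g:=F^{-1}$, $u:=-\log|g|$ and $h:=g/g'$.
We set $u(0)=\infty$, and $u=0$ outside $\interior D$.
Fix $\varepsilon>0$ and a smooth nondecreasing function $\chi$ that equals $0$
on $(-\infty,\varepsilon]$ and $1$ on $[2\varepsilon,\infty]$.
Let $\rho_1,\dots,\rho_m$ be random variables with density $\chi'$, independent
of each other and of the $\theta_j$.
Choose the speeds
\[
a_1=a_2=a_3=1+\varepsilon,\qquad a_j=1\quad(j>3),
\]
and write $a_I$, $a_J$ for the products of the $a_j$ over $I$, $J$.
For $t\ge0$ and $w\in\C$ put
\[
W_j(t):=F\bigl(e^{-\rho_j-a_jt+i\theta_j}\bigr),\qquad
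\chi_j(t,w):=\chi\bigl(u(w)-a_jt\bigr).
\]
Thus $W_j(t)$ lies on the boundary of the shrinking lens
$\{u\ge\rho_j+a_jt\}$, and $\chi_j(t,w)$ is the probability that this lens
contains $w$.
The function $\chi_j$ is smooth, because it is locally constant near $w=0$ and
near $\C\setminus\interior D$.

Define $Z_I(t)\in\C^3$ by $b_j\cdot Z_I(t)=W_j(t)$ for $j\in I$, and put
\[
Q_I(t):=\mathbb E\prod_{k\notin I}\chi_k\bigl(t,b_k\cdot Z_I(t)\bigr),
\qquad S(t):=\sum_I\frac{Q_I(t)}{a_I}.
\]

\subsection{Calculation of $S'(t)$}

\begin{lemma}\label{lem:mono}
$S'(t)\le0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
A local branch of $-\log g$ has real part $u$ and derivative $-1/h$, hence real
Jacobian $|h|^{-2}$.
Its value at $W_j(t)$ is $\rho_j+a_jt-i\theta_j$ modulo $2\pi i$.
Therefore $W_j'=-a_jh(W_j)$, and $W_j(t)$ has the planar density
\[
\delta_j(t,w):=\frac{\chi'(u(w)-a_jt)}{2\pi|h(w)|^2},
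\]
which is supported in a compact subset of $\interior D\setminus\{0\}$.
Expressions with a factor $\delta_j$ are understood to vanish off this support.
Along any smooth path $w=w(t)$ in $\C$, the chain rule gives
\begin{equation}\label{eq:chain}
\begin{aligned}
\frac d{dt}\chi_k(t,w)
&=-\chi'\bigl(u(w)-a_kt\bigr)\Bigl(\re\frac{w'}{h(w)}+a_k\Bigr)\\
&=-2\pi\,\delta_k(t,w)\,\re\Bigl[\overline{h(w)}\,\bigl(w'+a_kh(w)\bigr)\Bigr].
\end{aligned}
\end{equation}

Below, $h_j$, $\delta_j$, $\chi_j$ stand for the functions $h(b_j\cdot z)$,
$\delta_j(t,b_j\cdot z)$, $\chi_j(t,b_j\cdot z)$ of $z\in\C^3$.
For each $J$, Cramer's rule gives real numbers $c_j=c_j(J)$ with
\[
\sum_{j\in J}c_jb_j=0,\qquad
|c_k|=\bigl|\det(b_j)_{j\in J\setminus\{k\}}\bigr|\ne0\quad(k\in J).
\]
Put
\[
H_J:=\sum_{j\in J}a_jc_jh_j,\qquad
\mu_J:=\prod_{j\in J}\delta_j\prod_{l\notin J}\chi_l\ \ge0 .
\]

We may differentiate $Q_I$ under the expectation, since the integrand is smooth
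and the $\rho_j,\theta_j$ range over compact intervals.
The product rule gives one term for each $k\notin I$.
Fix such a $k$ and let $J=I\cup\{k\}$.
From $c_k\,b_k\cdot Z_I=-\sum_{j\in I}c_jW_j$ and $W_j'=-a_jh(W_j)$ we get
\[
b_k\cdot Z_I'+a_kh_k=\frac{H_J}{c_k}\qquad\text{at }z=Z_I(t).
\]
The map $z\mapsto(b_j\cdot z)_{j\in I}$ has real Jacobian $c_k^2$, so $Z_I(t)$
has density $c_k^2\prod_{j\in I}\delta_j$ on $\C^3$.
By \eqref{eq:chain}, the term of $Q_I'(t)$ that belongs to $k$ is therefore
\[
-2\pi\int_{\C^3}\re\bigl[c_k\overline{h_k}\,H_J\bigr]\,\mu_J\,dx\,dy .
\]
Multiply it by $1/a_I=a_k/a_J$, and collect the four pairs $(I,k)$ that have the
same union $J$.
Since $\sum_{k\in J}a_kc_k\overline{h_k}=\overline{H_J}$, we obtain
\[
S'(t)=-\sum_J\frac{2\pi}{a_J}\int_{\C^3}|H_J|^2\,\mu_J\,dx\,dy\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Let $I_0=\{1,2,3\}$.
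Since $F(0)=0$, we have $Z_{I_0}(t)=O(e^{-(1+\varepsilon)t})$, uniformly in the
random variables.
Since $g(0)=0$, there is then a constant $C$ such that
$u(b_k\cdot Z_{I_0}(t))-t\ge\varepsilon t-C$ for all $k>3$ and all large $t$.
Hence $Q_{I_0}(t)=1$ for large $t$, and Lemma \ref{lem:mono} gives
\[
\sum_IQ_I(0)\ge S(0)\ge S(t)\ge(1+\varepsilon)^{-3}.
\]
Next, $F$ is uniformly continuous and $0<\rho_j\le2\varepsilon$, so
$|Z_I(0)-V_I|\le\eta(\varepsilon)$ for a nonrandom $\eta(\varepsilon)$ that
tends to $0$ with $\varepsilon$.
As $\chi_k(0,\cdot)$ vanishes outside $D$,
\[
Q_I(0)\le\Pr[Z_I(0)\in\Omega]\le\Pr[\dist(V_I,\Omega)\le\eta(\varepsilon)].
\]
Because $\Omega$ is closed, the right-hand side tends to $P_I$ as
$\varepsilon\to0$. The proposition follows.
\end{proof}

\section{The inequality}\label{sec:ineq}

\subsection{From probabilities to volumes}

We say that $B=\{\pm b_1,\dots,\pm b_m\}$ is in \emph{general position} if any
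three of the $b_j$ are linearly independent and no plane that misses the origin
contains four points of $B$.
For such a set, consider all the tetrahedra
\[
T=T(I,\sigma):=\conv\bigl(\{0\}\cup\{\sigma_jb_j;\ j\in I\}\bigr),
\qquad\sigma\in\{\pm1\}^I .
\]
Let $X_T$ be the set of $x\in B^\circ$ for which some $y\in\R^3$ satisfies
\begin{equation}\label{eq:witness}
\begin{aligned}
b\cdot y&\le\lambda(b\cdot x)&&\text{for all }b\in B,\\
v\cdot y&=\lambda(v\cdot x)&&\text{for the three nonzero vertices $v$ of }T.
\end{aligned}
\end{equation}
Since $B=-B$ and $\lambda$ is even, the first line together with $x\in B^\circ$
says exactly that $x+iy\in\Omega$.
In particular $X_T$ is compact. Put
\[
\Sigma(B):=\bigcup_T X_T\times T\ \subset\ B^\circ\times\conv B\ \subset\ \R^6.
\]

\begin{proposition}\label{prop:vol}
If $B$ is in general position, then $|\Sigma(B)|\ge32/3$.
\end{proposition}

\begin{proof}
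By \eqref{eq:bdry}, $F(e^{i\theta_j})=s_j+i\sigma_j\lambda(s_j)$, where the
$s_j$ are uniform on $[-1,1]$, the $\sigma_j$ are uniform signs, and all are
independent.
Fix $I$, condition on one of the eight values of $\sigma=(\sigma_j)_{j\in I}$,
and let $T=T(I,\sigma)$.
Then $V_I=x+iy$, where $x$ is uniform in the parallelepiped
$\{x;\ |b_j\cdot x|\le1\ (j\in I)\}$ and $y$ is determined by the second line of
\eqref{eq:witness}.
So $V_I\in\Omega$ if and only if $x\in X_T$.
The parallelepiped contains $X_T$ and has volume $8/(6|T|)$. Hence
\[
1\le\sum_IP_I=\sum_T\frac18\cdot\frac{6|T|}8\,|X_T|
=\frac3{32}\sum_T|X_T\times T|.
\]

It remains to show that $X_T\times T$ and $X_{T'}\times T'$ meet in a null set
when $T\ne T'$.
Let $v_1,v_2,v_3$ be the nonzero vertices of $T$, and fix a vertex
$b=\sum_j\gamma_jv_j$ of $T'$ that is not a vertex of $T$.
General position gives $\sum_j\gamma_j\ne1$.
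Let $(x,p)$ lie in both products.
Discarding a null set, we may assume that $x\in\interior B^\circ$ and
$p\in\interior T$.
Take $y$ and $y'$ as in \eqref{eq:witness} for $T$ and $T'$.
Checking at the vertices, we see that the linear function
$v\mapsto v\cdot(y-y')$ is nonnegative on $T$ and nonpositive on $T'$.
It thus vanishes at the interior point $p$ of $T$, which forces $y=y'$.
Consequently
\[
\lambda(b\cdot x)=b\cdot y=\sum_j\gamma_j\,\lambda(v_j\cdot x).
\]
The two outer expressions are real analytic functions of
$x\in\interior B^\circ$, and they differ at $x=0$.
So they agree only on a null set.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:lower}

Let $K\in\K_0^3$.
Choose a dense sequence $b_1,b_2,\dots$ in $K^\circ$ such that
$B_m:=\{\pm b_1,\dots,\pm b_m\}$ is in general position for every $m\ge3$.
This is possible: start with three independent vectors, and note that $b_{m+1}$
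only has to avoid the finitely many planes spanned by points of $B_m\cup\{0\}$.
The polytopes $B_m^\circ$ decrease to $K^{\circ\circ}=K$, and
$\Sigma(B_m)\subset B_m^\circ\times K^\circ$.
By Proposition \ref{prop:vol},
\begin{equation}\label{eq:limit}
\frac{32}3\le|\Sigma(B_m)|\le|B_m^\circ|\,|K^\circ|
\longrightarrow|K|\,|K^\circ|\qquad(m\to\infty).
\end{equation}
This proves the inequality of Theorem \ref{thm:main}.

\section{The equality case}\label{sec:eq}

In the next two lemmas, $K\in\K_0^3$ satisfies $\mathcal P(K)=32/3$, and $p$ is
an extreme point of $K^\circ$.

\begin{lemma}\label{lem:limit}
For every $x\in K$ there is $y\in\R^3$ such that
\begin{equation}\label{eq:support}
b\cdot y\le\lambda(b\cdot x)\quad\text{for all }b\in K^\circ,
\qquad p\cdot y=\lambda(p\cdot x).
\end{equation}
\end{lemma}

\begin{proof}
Take $B_m$ as in Section \ref{sec:lower}. By \eqref{eq:limit},
\[
|(K\times K^\circ)\setminus\Sigma(B_m)|
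\le|B_m^\circ|\,|K^\circ|-\frac{32}3\longrightarrow0 .
\]
Every neighborhood of $(x,p)$ meets $K\times K^\circ$ in a set of positive
volume, so it meets $\Sigma(B_m)$ for all large $m$.
Hence there are points $(x_m,p_m)\in X_{T_m}\times T_m\subset\Sigma(B_m)$ that
converge to $(x,p)$.
The corresponding vectors $y_m$ in \eqref{eq:witness} are bounded, since
$|b_j\cdot y_m|\le\max\lambda$ for $j=1,2,3$.
Along a subsequence, $y_m$ converges to some $y$, and the nonzero vertices of
$T_m$ converge to points $v_1,v_2,v_3\in K^\circ$.

In the limit, $b\cdot y\le\lambda(b\cdot x)$ holds for every $b=b_j$, and by
density for every $b\in K^\circ$.
It is an equality for $b=v_1,v_2,v_3$.
Finally $p\in\conv\{0,v_1,v_2,v_3\}$.
Since $p$ is extreme and $p\ne0$, it is one of $v_1,v_2,v_3$.
\end{proof}

Call $x\in K$ a \emph{farthest point} if some positive definite quadratic form
attains its maximum over $K$ at $x$.

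\begin{lemma}\label{lem:far}
If $x$ is a farthest point of $K$, then $p\cdot x=\pm1$.
\end{lemma}

\begin{proof}
A linear map applied to $K$, with its inverse transpose applied to $K^\circ$,
changes neither the hypotheses nor $p\cdot x$.
So we may assume that $K$ lies in the Euclidean unit ball and that $|x|=1$.
Then $K^\circ$ contains every unit vector.
Take $y$ as in \eqref{eq:support}.
The choices $b=\pm x$ give $x\cdot y=0$.
If $y\ne0$, the unit vector $b=(\cos\alpha)\,x+(\sin\alpha)\,y/|y|$ gives
\[
|y|\sin\alpha\le\lambda(\cos\alpha),
\]
which contradicts \eqref{eq:tip} for small $\alpha>0$.
Thus $y=0$, so $\lambda(p\cdot x)=0$, that is, $p\cdot x=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (equality part)]
Suppose that $\mathcal P(K)=32/3$.
The farthest points of $K$ span $\R^3$.
Indeed, for $\xi\ne0$ and $M$ large, the maximum of $|x|^2+M(\xi\cdot x)^2$ over
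$K$ is attained outside the plane $\xi^\perp$.
Choose three linearly independent farthest points $x_1,x_2,x_3$.
By Lemma \ref{lem:far}, every extreme point of $K^\circ$ is a vertex of the
parallelepiped
\[
\Pi:=\{q\in\R^3;\ |q\cdot x_j|\le1\ (j=1,2,3)\}.
\]
The body $K^\circ$ is symmetric and three dimensional, and it is the convex hull
of its extreme points.
So these points form three or four of the four antipodal pairs of vertices of $\Pi$.
If there are four pairs, then $K^\circ=\Pi$.
If there are three, say $\pm p_1,\pm p_2,\pm p_3$, then
$K=\{x;\ |p_j\cdot x|\le1\ (j=1,2,3)\}$ is a parallelepiped.

Conversely, the cube $[-1,1]^3$ and its polar have volumes $8$ and $4/3$.
By linear invariance, $\mathcal P(K)=32/3$ whenever $K$ or $K^\circ$ is a
parallelepiped.
\end{proof}

\end{document}
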